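\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Cut}{Cut}

\title[A short proof of integral Ricci curvature bounds]{A short proof of integral Ricci curvature bounds for possibly collapsed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Smith's local $L^q$ estimate, $q<1/2$, for the Ricci curvature of a possibly collapsed manifold with a lower Ricci bound. The proof uses only the Riccati inequality, volume comparison and Fubini's theorem, and it also gives a weak type estimate at $q=1/2$.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a short proof of the following estimates.

\begin{theorem}\label{main}
Suppose that $(M^n,g)$ is complete and that $\Ric\geq -g$ on $B(p_0,3)$. Write $B=B(p_0,1)$ and $V=\Vol(B)$. Then, with $C(n)$ depending only on $n$,
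\begin{equation}\label{weak}
\Vol\{x\in B: |\Ric|(x)>\lambda\}\leq C(n)\lambda^{-1/2}\qquad\text{for all }\lambda>0,
\end{equation}
and
\begin{equation}\label{strong}
\int_B|\Ric|^{\frac12-\epsilon}\,d\mathrm{vol}\leq \frac{C(n)}{\epsilon}\,V^{2\epsilon}\qquad\text{for all }0<\epsilon<\tfrac12 .
\end{equation}
\end{theorem}

Here $|\Ric|$ is the Hilbert--Schmidt norm. Inequality \eqref{strong}, with an unspecified constant $C(\epsilon,n)$ and with the curvature hypothesis on the larger ball $B(p_0,5)$, is the theorem of Smith \cite[Theorem 1.1]{smith}. Petrunin \cite{petrunin} bounds the integral of the scalar curvature under a lower bound on sectional curvature. Xu shows that a lower Ricci bound alone does not suffice for this \cite{xu1}, and obtains such a bound for noncollapsed balls with $\Ric\geq0$ \cite{xu2}. When $n\geq3$ and the Ricci bound holds on all of $M$, Hu, Huang and Liu \cite[Theorem A]{hhl} improve the power of $V$ in \eqref{strong} to the optimal $\frac12+\epsilon$, by a contradiction argument involving repeated rescaling, maps of maximal rank and packing estimates. By a much longer argument they also bound $V\int_B|\Ric|$, which implies \eqref{weak} in their setting. The contribution of this note is the proof.

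We count in two ways the pairs $(x,y)\in B\times B$ for which the Ricci curvature at $x$ is large on the vector $\exp_x^{-1}y$. For a fixed $y$ there are few such $x$:

\begin{lemma}\label{radial}
Suppose that $(M^n,g)$ is complete, $n\geq2$, and $\Ric\geq-g$ on $B(y,2)$. Put $r=d(y,\cdot)$. Then for every $k>0$,
$$\Vol\big\{x\in B(y,2): r^2\big(\Ric(\nabla r,\nabla r)+2\big)>k^2\big\}\leq\frac{12n}{k}\Vol(B(y,2)),$$
where the null set on which $r$ is not smooth is disregarded.
\end{lemma}

On the other hand, if $|\Ric|(x)$ is large, then at least half of the points $y$ form such a pair with $x$ (lemma \ref{slab}). Theorem \ref{main} follows by comparing the two counts. We carry this out first and prove the lemmas afterwards.

Smith's proof combines a second variation estimate along geodesics, the invariance of Liouville measure, and upper and lower bounds for the measure of the set of long minimizing geodesics. The upper bound rests on the Berger--Kazdan inequality \cite[Lemma 9]{croke}, and manifolds of small diameter require a separate rescaling and covering argument. None of these steps is needed here. Lemma \ref{radial} is proved by differentiating a single function along a geodesic. Its right side already carries the required volume factor, and the weight $r^2$ allows geodesics of all lengths to be treated together.

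Two ideas are taken from \cite{smith}: testing $\Ric$ along minimizing geodesics, and discarding the directions almost orthogonal to a top eigenvector. Averaging over pairs of endpoints is familiar from the segment inequality of Cheeger and Colding \cite{cc}. Integrating a Riccati inequality against the polar volume density is also a standard device. Petersen and Wei \cite{pw} use it to control mean curvature by integrals of Ricci curvature, and related radial estimates occur in recent work on Ricci pinching \cite{pinch1,pinch2}.

\section{Notation and Preliminaries}

Since $\Ric=0$ when $n=1$, we assume $n\geq2$. The comparison results recalled here can be found in \cite[Chapter 9]{petersen}.

Suppose that $\Ric\geq-g$ on $B(p,2)$. For a unit vector $v\in T_pM$, let $\gamma_v(t)=\exp_p(tv)$, and let $l(v)$ be the smaller of $2$ and the cut time of $\gamma_v$. The polar coordinates $(t,v)$, $0<t<l(v)$, cover $B(p,2)$ apart from the null set $\{p\}\cup\Cut(p)$. In them the volume form is $J(t,v)\,dt\,dv$, with $J$ smooth and positive. Write $m=J'/J$, where a prime denotes $\partial/\partial t$. The Riccati inequality, with its nonpositive term $-m^2/(n-1)$ dropped, gives
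\begin{equation}\label{riccati}
m'\leq-\Ric(\gamma_v',\gamma_v').
\end{equation}
Comparison with hyperbolic space gives $m\leq(n-1)\coth t$ and $J\leq\sinh^{n-1}t$. Since $t<2$, it follows that
\begin{equation}\label{comparison}
tm\leq3(n-1),\qquad J\leq(2t)^{n-1}.
\end{equation}

Under the hypotheses of theorem \ref{main} these facts apply to every $p\in B$, because
$$B\subset B(p,2)\subset B(p_0,3).$$
Also, by the Bishop--Gromov inequality there is a $D=D(n)$ with
\begin{equation}\label{doubling}
\Vol(B(p_0,3))\leq DV.
\end{equation}

The condition $y\notin\Cut(x)$ is open and symmetric in $x$ and $y$. For $x,y\in B$ satisfying it, let $w=\exp_x^{-1}y$ be the initial velocity of the minimizing geodesic $[0,1]\to M$ from $x$ to $y$. It depends smoothly on $(x,y)$. Define
$$Q(x,y):=(\Ric+2g)_x(w,w),$$
and put $Q=0$ on the remaining pairs. If $r=d(y,\cdot)$ is smooth at $x$, then $w=-r\nabla r$ there. Thus $Q(\cdot,y)$ is the function appearing in lemma \ref{radial}. The second lemma concerns $Q(x,\cdot)$.

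\begin{lemma}\label{slab}
Assume the hypotheses of theorem \ref{main}, and let $c=64^{-n}/\sqrt n$. Then for every $x\in B$,
$$\Vol\{y\in B: Q(x,y)\geq cV^2|\Ric|(x)\}\geq V/2.$$
\end{lemma}

\section{Proof of theorem 1.1 assuming lemmas 1.1, 2.1}

\begin{proof}
Given $\lambda>0$, put $k=V\sqrt{c\lambda}$ and
$$E=\{x\in B:|\Ric|(x)>\lambda\},\qquad Z=\{(x,y)\in B\times B:Q(x,y)>k^2\}.$$
By lemma \ref{slab}, the slice of $Z$ over each $x\in E$ has volume at least $V/2$. By lemma \ref{radial} and \eqref{doubling}, the slice over each $y\in B$ has volume at most $12nDV/k=12nD/\sqrt{c\lambda}$. Fubini's theorem gives
$$\frac V2\Vol(E)\leq\Vol(Z)\leq V\,\frac{12nD}{\sqrt{c\lambda}},$$
which is \eqref{weak} with the constant $C_0=24nD/\sqrt c$.

For \eqref{strong} we use Kolmogorov's classical argument. Let $q=\frac12-\epsilon$, and bound the volume of $\{|\Ric|>\lambda\}\cap B$ by $V$ when $\lambda\leq V^{-2}$ and by \eqref{weak} otherwise. Then
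\begin{align*}
\int_B|\Ric|^q\,d\mathrm{vol}
&\leq\int_0^{V^{-2}}q\lambda^{q-1}V\,d\lambda+C_0\int_{V^{-2}}^\infty q\lambda^{-1-\epsilon}\,d\lambda\\
&=\Big(1+\frac{C_0q}{\epsilon}\Big)V^{2\epsilon}\leq\frac{1+C_0}{2\epsilon}\,V^{2\epsilon}.\qedhere
\end{align*}
\end{proof}

\section{Proofs of lemmas 1.1, 2.1}

\begin{proof}[Proof of lemma \ref{radial}]
The claim is trivial for $k<1$, so let $k\geq1$. Fix a unit vector $v\in T_yM$, and for $0<t<l(v)$ put
$$Q=t^2\big(\Ric(\gamma_v',\gamma_v')+2\big),\qquad u=3(n-1)-tm.$$
Both functions are nonnegative. By \eqref{riccati} and \eqref{comparison},
\begin{align*}
(tJ)'&=(1+tm)J\leq(3n-u)J,\\
tu'&=-tm-t^2m'\geq-3(n-1)+Q-2t^2\geq Q-6n.
\end{align*}
Consider the positive function
$$G=(1+e^{-u/k})\,tJ.$$
Since $e^{-u/k}\leq1$ and $k\geq1$,
$$\frac{G'}{J}\leq(1+e^{-u/k})(3n-u)-e^{-u/k}\,\frac{Q-6n}{k}\leq12n-\Big(u+e^{-u/k}\,\frac Qk\Big).$$
The last bracket is nonnegative. Where $Q>k^2$ it is at least $u+ke^{-u/k}\geq k$, because $e^{-s}\geq1-s$. Therefore
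$$k\,\mathbf 1_{\{Q>k^2\}}\,J\leq12n\,J-G'.$$
Integrate this over $[a,b]\subset(0,l(v))$. The term $-G'$ contributes $G(a)-G(b)\leq2aJ(a)$, which tends to $0$ with $a$ by \eqref{comparison}. Letting $a\to0$ and $b\to l(v)$, we obtain
$$k\int_0^{l(v)}\mathbf 1_{\{Q>k^2\}}\,J\,dt\leq12n\int_0^{l(v)}J\,dt.$$
Integration over $v$ gives the lemma.
\end{proof}

\begin{proof}[Proof of lemma \ref{slab}]
Every eigenvalue $\rho$ of $\Ric_x$ is at least $-1$, so $\rho+2\geq|\rho|$. Hence $(\Ric+2g)_x$ is positive definite, and its largest eigenvalue is at least $|\Ric|(x)/\sqrt n$. Let $\xi$ be a unit eigenvector for this eigenvalue. For $y\in B\setminus\Cut(x)$ and $w=\exp_x^{-1}y$ we then have $|w|<2$ and
\begin{equation}\label{eigen}
Q(x,y)\geq\frac{|\Ric|(x)}{\sqrt n}\,\langle w,\xi\rangle^2.
\end{equation}
Put $\delta=8^{-n}V$. The slab $\{w\in T_xM:|w|<2,\ |\langle w,\xi\rangle|<\delta\}$ has Euclidean volume at most $2\delta\cdot4^{n-1}$. By \eqref{comparison}, the Jacobian $J/t^{n-1}$ of $\exp_x$ is at most $2^{n-1}$ for $t<l(v)$. So the points $y\in B\setminus\Cut(x)$ for which $w$ lies in the slab have total volume at most $2\delta\cdot8^{n-1}=V/4$. At all other points of $B\setminus\Cut(x)$, inequality \eqref{eigen} gives
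$$Q(x,y)\geq\frac{\delta^2}{\sqrt n}\,|\Ric|(x)=cV^2|\Ric|(x).$$
Since $\Cut(x)$ is a null set, the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{smith}
Michael Smith.
\textit{Integral Ricci curvature bounds for possibly collapsed spaces with Ricci curvature bounded from below}.
arXiv:1707.02031 (2017).

\bibitem{petrunin}
Anton Petrunin.
\textit{An upper bound for the curvature integral}.
St. Petersburg Math. J. 20 (2009), 255--265.

\bibitem{xu1}
Guoyi Xu.
\textit{Integral of scalar curvature under volume collapse}.
arXiv:2609.10160 (2026).

\bibitem{xu2}
Guoyi Xu.
\textit{Integral of scalar curvature under volume non-collapse}.
arXiv:2612.20365 (2026).

\bibitem{hhl}
Xin Hu, Zhelei Huang, Yutong Liu.
\textit{Scalar curvature distribution, collapse and mixed tangent cones under lower Ricci bounds}.
arXiv:2612.27162 (2026).

\bibitem{croke}
Christopher B. Croke.
\textit{Some isoperimetric inequalities and eigenvalue estimates}.
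Ann. Sci. \'Ecole Norm. Sup. (4) 13 (1980), 419--435.

\bibitem{cc}
Jeff Cheeger, Tobias H. Colding.
\textit{Lower bounds on Ricci curvature and the almost rigidity of warped products}.
Ann. of Math. (2) 144 (1996), 189--237.

\bibitem{pw}
Peter Petersen, Guofang Wei.
\textit{Relative volume comparison with integral curvature bounds}.
Geom. Funct. Anal. 7 (1997), 1031--1045.

\bibitem{pinch1}
\textit{Ricci pinching on Riemannian manifolds}.
Preprint, arXiv:2612.24961, Section 20.2.

\bibitem{pinch2}
\textit{A sharp integral criterion for Ricci pinching at infinity on complete K\"ahler manifolds}.
Preprint, arXiv:2612.41072.

\bibitem{petersen}
Peter Petersen.
\textit{Riemannian Geometry}.
Graduate Texts in Mathematics 171, 2nd ed., Springer, 2006.

\end{thebibliography}
\end{document}
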